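# Optimal formation of bosonic ²³Na³⁹K molecules through short-lived weakly bound dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest efficiency with which a dilute thermal mixture can be converted into molecules through a lossy weakly bound dimer. In a two-channel zero-range model we optimize over all radio-frequency, magnetic and Raman waveforms of any duration. To leading order in density the optimum is $n\lambda^3\Phi(x)$, where $n\lambda^3$ is the phase-space density of the pairs and $\Phi$ is an explicit function of one loss parameter. A constant radio-frequency pulse reaches this limit when the line is narrow. An explicit protocol with one long-lived storage level reaches it for all parameters, with an error of the optimal order $\tau^{-2}$ in the duration $\tau$. For ²³Na³⁹K at 500 nK and a dimer lifetime of 0.3 ms, the protocol yields at least $0.60\,n\lambda^3$ in 0.5 ms. We estimate that this is twice the measured 6%. The work is theoretical, and no measurement is reported.

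## I. Introduction

Ultracold polar molecules are usually assembled through a weakly bound dimer, and in Bose-Bose mixtures this step wastes most of the atoms. Voges *et al.* [1] associated up to 6000 ²³Na³⁹K dimers with constant radio-frequency (rf) pulses. They converted 6% of the K atoms and found a dimer lifetime of 0.3 ms. Transfer to the ground state followed [2], and a recent sample contains $8(2)\times10^3$ ground-state molecules together with $2.0(5)\times10^5$ K atoms [3]. Efficiencies near 6% are also reported for NaRb [4].

Theory has approached the efficiency from two sides. For slow sweeps without loss it is set by the phase-space density [5,6]. For pulses of prescribed shape it has been calculated for rf and modulated fields [7–11], and for Raman transfer from the continuum [12,13]. To our knowledge, the optimum over all waveforms is not known when the dimer decays.

The closest exact result comes from quantum optics. A photon in a suitable mode can be stored in a lossy system of cooperativity $C$ with probability at most $C/(1+C)$ [14]. We borrow the time-reversal argument of that work and the inverse design of control pulses from Refs. [14,15]. Those results assume a memoryless continuum and a chosen input mode. Here the gas is thermal, the best collision energies lie close to threshold, the continuum has memory, and the dimer is strongly deformed by the drive.

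Here we solve this optimization problem exactly. Section II defines the model, and Sec. III proves the limit. Section IV constructs pulses that reach it and evaluates them for ²³Na³⁹K.

## II. Theoretical procedures

We use units $\hbar=2\mu=1$, with $\mu$ the reduced mass, so that $E=k^2$. The pair has two spin channels,

$$|1\rangle=|1,-1\rangle_{\rm Na}+|1,-1\rangle_{\rm K},\qquad |2\rangle=|1,-1\rangle_{\rm Na}+|2,-2\rangle_{\rm K}.$$

Channel 1 is taken to be noninteracting. Channel 2 has inverse scattering length $\alpha+i\kappa$, where $\kappa>0$ describes loss [16]. We also allow a tightly bound storage level with amplitude $b$, coupled to channel 2 at short range. The radial $s$-wave function $u=(u_1,u_2)$ obeys

$$
\begin{aligned}
&i\partial_tu=-\partial_r^2u+h(t)u,\qquad u_1(0,t)=0,\qquad q(t)\equiv u_2(0,t),\\
&\partial_ru_2(0,t)=-(\alpha+i\kappa)q+Gb,\qquad i\dot b=\nu b+G^*q .
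\end{aligned}\tag{1}
$$

The Hermitian $2\times2$ matrix $h$ contains the rf coupling and detuning. The controls $h,\alpha,\kappa,G,\nu$ may be any bounded functions of time, and further storage levels enter in the same way as $b$. Eliminating $u$ leaves linear Volterra equations with a kernel of order $(t-t')^{-1/2}$, so the solution exists and is unique. Integration by parts gives

$$\frac{d}{dt}\left(\|u\|^2+|b|^2\right)=-2\kappa|q|^2. \tag{2}$$

For $\alpha\gg\kappa$ the dimer is $\sqrt{2\alpha}\,e^{-\alpha r}|2\rangle$. It has binding energy $E_b=\alpha^2$ and decay rate $\Gamma=4\alpha\kappa$.

The spin state of a free pair follows $i\dot\chi=h\chi$. We write $c(t)=\langle2|\chi(t)\rangle$ and measure the strength of a protocol by a length $\ell$ such that

$$|c(t)|^2\le\ell\,\kappa(t)\quad\text{for all }t. \tag{3}$$

At fixed magnetic field $\ell=\varepsilon/\kappa$, where $\varepsilon$ is the largest fraction of free K atoms that the rf ever places in the resonant state. Association that starts directly in channel 2, such as a magnetic sweep, has $\varepsilon=1$. We allow any initial $\chi$ obeying Eq. (3), since a short rf pulse prepares it from $|1\rangle$.

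Let $n$ be the Na density, $\beta=1/k_BT$, and $\lambda=\sqrt{4\pi\beta}$ the thermal wavelength for the reduced mass. To first order in $n$ at fixed $\Gamma$, the fraction of K atoms found in a target state $|m\rangle$ at time $\tau$ is [9]

$$\eta=\langle m|U\rho\,U^\dagger|m\rangle,\qquad \rho=n\lambda^3e^{-\beta H_0}\otimes|\chi(0)\rangle\langle\chi(0)|. \tag{4}$$

Here $U$ is the propagator of Eq. (1) and $H_0$ is the relative kinetic energy. The target is the dimer or the storage level. Everything below is derived from Eqs. (1)–(4), without perturbation theory in the fields and without a Markov approximation.

## III. Efficiency limit in the $|1,-1\rangle_{\rm Na}+|2,-2\rangle_{\rm K}$ channel

### A. Dissociation spectrum

The complex conjugate of $U^\dagger|m\rangle$ is obtained by starting in $|m\rangle$ and solving Eq. (1) with the controls

$$h^*(\tau-t),\quad G^*(\tau-t),\quad \alpha(\tau-t),\quad \kappa(\tau-t),\quad \nu(\tau-t).$$

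This is a dissociation experiment of the same type. Its free spin state is $\chi^*(\tau-t)$, so Eq. (3) still holds. From now on, all time-dependent quantities refer to this reversed process.

The projection $w=\langle\chi(t)|u\rangle$ obeys the free equation $i\partial_tw=-\partial_r^2w$, with boundary value $f(t)=c^*(t)q(t)$. Its sine transform $\hat w=\sqrt{2/\pi}\int_0^\infty\sin(kr)\,w\,dr$ therefore satisfies $i\partial_t\hat w=k^2\hat w-\sqrt{2/\pi}\,kf$. Integrating,

$$e^{iE\tau}\hat w(k,\tau)=\hat w(k,0)+i\sqrt{2/\pi}\;kF(E),\qquad F(E)=\int_0^\tau e^{iEt}f(t)\,dt. \tag{5}$$

The fragments have the energy distribution $P(E)=|\hat w(k,\tau)|^2/2k$, and Eq. (4) becomes

$$\eta=n\lambda^3\int_0^\infty e^{-\beta E}P(E)\,dE. \tag{6}$$

### B. Upper bound

Define

$$R(E)=e^{-\beta E}\frac{k\ell}{1+k\ell},\qquad x=\frac{\sqrt\beta}{\ell}=\frac{\hbar\Gamma}{4\varepsilon\sqrt{E_bk_BT}},$$

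where the last expression holds at fixed magnetic field. With $s=k\sqrt\beta$ we have $R=se^{-s^2}/(s+x)$, whose logarithm is strictly concave in $s$. Setting its derivative to zero gives the unique maximum

$$\Phi(x)=(1-2s^2)\,e^{-s^2},\qquad 2s^3=x(1-2s^2), \tag{7}$$

at the energy $E_*=s^2/\beta$.

**Result 1.** *Every protocol obeying Eq. (3), of any duration, has*

$$\eta\le n\lambda^3\Phi(x) \tag{8}$$

*if the target is a storage level. The same holds for the dimer if the free atoms end in $|1\rangle$. For any other ending, the dimer yield obeys Eq. (8) with the extra factor $(1+\sqrt{\hbar\Gamma/2\pi E_b})^2$.*

*Proof.* In the first two cases $\hat w(k,0)=0$, so $P=k|F|^2/\pi$. Equation (2) gives

$$\int_0^\infty P\,dE+2\int_0^\tau\kappa|q|^2dt\le1 .$$

By Eq. (3) and Plancherel's theorem,

$$2\int_0^\tau\kappa|q|^2dt\ge\frac2\ell\int_0^\tau|f|^2dt=\frac1{\pi\ell}\int_{-\infty}^{\infty}|F|^2dE\ge\int_0^\infty\frac{P}{k\ell}\,dE. \tag{9}$$

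Hence

$$\int_0^\infty\Big(1+\frac1{k\ell}\Big)P(E)\,dE\le1. \tag{10}$$

Since $e^{-\beta E}\le\Phi\,(1+1/k\ell)$, Eq. (6) gives Eq. (8).

For a general ending,

$$\hat w(k,0)=c^*(0)\sqrt{4\alpha/\pi}\;\frac{k}{\alpha^2+k^2},$$

and the last step of Eq. (9) applies only to the second term of Eq. (5). By the triangle inequality, the square root of the integral in Eq. (10) is at most $1+z$, where

$$z^2=\int_0^\infty\frac{|\hat w(k,0)|^2}{k\ell}\,dk=\frac{2|c(0)|^2}{\pi\alpha\ell}\le\frac{2\kappa}{\pi\alpha}=\frac{\Gamma}{2\pi E_b}.\qquad\blacksquare$$

Equation (10) expresses the trade-off. Slow pairs are the most strongly occupied, but each pair of wave number $k$ costs at least $1/k\ell$ in loss, whatever the waveform.

For weak loss, $\Phi\simeq1-3(x/2)^{2/3}$, which tends to the known phase-space limit. For all $x$ one has $\Phi\le1/(\sqrt{2e}\,x)$. Thus, if $\Gamma\ge k_an$ with an atom-dimer loss coefficient $k_a$, the efficiency at fixed $\varepsilon$ and $T$ has a cap that does not depend on density.

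## IV. Weakly bound dimers and stored molecules

In this section $\alpha$, $\kappa$ and $h$ are constant. We take $h=\Delta|\chi_\perp\rangle\langle\chi_\perp|$, where $\chi_\perp$ is orthogonal to $\chi$ and $|c|^2=\varepsilon$. The rf Rabi frequency is then $\Omega=2\Delta\sqrt{\varepsilon(1-\varepsilon)}$. Define

$$D(E)=\alpha+i\kappa+i\varepsilon k-(1-\varepsilon)p,\qquad k=\sqrt E,\qquad p=\sqrt{\Delta-E}, \tag{11}$$

with both roots continued from the upper half plane. There ${\rm Re}\,k\ge0$, ${\rm Re}\,p\ge0$ and ${\rm Im}\,D\ge\kappa$.

For a chosen energy $E_0=k_0^2$ we write $\Delta=E_0+p_0^2$. The choice $p_0=\alpha/(1-\varepsilon)$ gives ${\rm Re}\,D(E_0)=0$, which is the rf-dressed Feshbach resonance [17] tuned to $E_0$.

### A. Creation process

First consider the scheme of Ref. [1]: a long constant pulse, switched off suddenly, with no storage level. The reversed process starts in the dimer.

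We apply the Laplace transform $\int_0^\infty e^{iEt}(\cdot)\,dt$ to Eq. (1). The $\chi$ and $\chi_\perp$ components are then multiplied by $e^{ikr}$ and $e^{-pr}$, respectively, and integrated over $r$. Projecting the result on $|2\rangle$ gives

$$\partial_r\tilde u_2(0)=[i\varepsilon k-(1-\varepsilon)p]\,\tilde q-i\sqrt{2\alpha}\,J,\qquad J=\frac{\varepsilon}{\alpha-ik}+\frac{1-\varepsilon}{\alpha+p}.$$

The boundary condition yields $\tilde q=i\sqrt{2\alpha}\,J/D$. By Eq. (2), $q$ is square integrable, so we may let $\tau\to\infty$ in Eqs. (5) and (6). We obtain

$$P(E)=\frac{2\alpha\varepsilon k}{\pi}\left|\frac1{\alpha^2+E}-\frac JD\right|^2=\frac{2\alpha\varepsilon k}{\pi}\,\frac{\left|(1-\varepsilon)\Delta/(\alpha+p)-i\kappa\right|^2}{(\alpha^2+E)^2\,|D|^2}. \tag{12}$$

Equations (6) and (12) give the saturated dimer yield at any rf power. They include dissociation by the rf field, which the rate model of Ref. [1] omits.

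**Result 2.** *Let $\varepsilon,\kappa\to0$ at fixed $\ell$, $\alpha$ and $\beta$. Then the constant pulse tuned to $E_*$ is asymptotically optimal among all waveforms: $\eta\to n\lambda^3\Phi(x)$.*

*Proof.* Substitute $E=E_0+2\alpha(\kappa+\varepsilon k_0)y$. Since ${\rm Re}\,D=(1-\varepsilon)(E-E_0)/(p+p_0)$ near $E_0$, we have $D/(\kappa+\varepsilon k_0)\to y+i$. Equation (12) then gives, pointwise in $y$,

$$P\,\frac{dE}{dy}\to\frac{k_0\ell}{1+k_0\ell}\,\frac{1}{\pi(1+y^2)}.$$

Fatou's lemma gives $\liminf\eta\ge n\lambda^3R(E_0)$. For $E_0=E_*$ this meets Result 1, whose extra factor tends to one. ∎

In this regime chirps and pulse trains cannot help at fixed $\varepsilon$. Increasing $\varepsilon$ raises the limit, but it also broadens the line, and the constant pulse then falls short. A storage level removes this conflict.

### B. Characterization and optimization

Define

$$\Lambda=2(\kappa+\varepsilon k_0),\qquad \sigma=1-\frac{1-\beta E_0}{\sqrt2},$$

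$$I_2=\frac{\varepsilon\ln3}{2\pi k_0}+\frac{1-\varepsilon}{2p_0},\qquad I_4=\frac{\varepsilon}{216\pi k_0^5}+\frac{1-\varepsilon}{16p_0^5},$$

$$\delta=\frac{\pi^2}{\tau^3}\left[\frac{125}{24}\Big(\frac{I_2}{\Lambda}\Big)^3+160\,\frac{I_4}{\Lambda}\right].$$

**Result 3.** *For any $0<\varepsilon\le1$ and any $\kappa,E_0,p_0,\tau>0$, the bounded continuous coupling $G(t)$ constructed below fills the storage level with*

$$\eta\ge n\lambda^3R(E_0)\,\frac{1-\sigma\pi^2/(E_0\tau)^2}{1+\delta}. \tag{13}$$

*Taking $E_0=E_*$ and $\tau\to\infty$ shows that $n\lambda^3\Phi(x)$ is the exact supremum over all protocols.*

*Proof.* The reversed process starts with $b=1$ and $u=0$. We set $\nu=0$ and prescribe

$$q(t)=A(t)e^{-iE_0t},\qquad A(t)=A_0\sin\frac{\pi t}{\tau},\qquad A_0^2=\frac{2}{\Lambda\tau(1+\delta)},$$

on $[0,\tau]$, with $q=0$ elsewhere.

*Step 1: the coupling.* Let $u$ solve the first line of Eq. (1) with this boundary value. Then

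$$S(t)\equiv\partial_ru_2(0,t)+(\alpha+i\kappa)q(t)=\int\frac{dE}{2\pi}\,e^{-iEt}D(E)\,\tilde q(E).$$

The integrand is $O(|E|^{-3/2})$, so $S$ is bounded and continuous. Put

$$N(t)=\|u(t)\|^2+2\kappa\int_0^t|q|^2dt',$$

for which $\dot N=2\,{\rm Im}(q^*S)$. If $N<1$ on $[0,\tau]$, define

$$b=\sqrt{1-N}\,e^{i\varphi},\qquad \varphi(t)=-\int_0^t\frac{{\rm Re}(S^*q)}{1-N}\,dt',\qquad G=\frac Sb. \tag{14}$$

Then $Gb=S$ and $ib^*\dot b=S^*q$. These are the two remaining conditions in Eq. (1). The coupling applied in the laboratory is $G^*(\tau-t)$.

*Step 2: $N<1$.* Let $\hat A_t(\omega)=\int_0^te^{i\omega t'}A\,dt'$. Because $A$ is real, $|\hat A_t|$ is even in $\omega$. We apply Eq. (5) to both dressed components and symmetrize in $\omega=E-E_0$. This gives

$$N(t)=\int\frac{d\omega}{2\pi}\,W(\omega)\,|\hat A_t(\omega)|^2,$$

$$W=2\kappa+\varepsilon\Big[\sqrt{(E_0+\omega)_+}+\sqrt{(E_0-\omega)_+}\Big]+(1-\varepsilon)\sqrt{(|\omega|-p_0^2)_+},$$

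where $(\cdot)_+$ is the positive part. Concavity of the square root gives $W\le\Lambda+W_+$, with

$$W_+=\varepsilon\Big(\sqrt{E_0+|\omega|}-2k_0\Big)_++(1-\varepsilon)\sqrt{(|\omega|-p_0^2)_+}.$$

The inequality is strict for $0<|\omega|<3E_0$. We use four elementary integrals:

$$\int_3^\infty\frac{\sqrt{1+v}-2}{v^2}\,dv=\frac{\ln3}{2},\qquad \int_3^\infty\frac{\sqrt{1+v}-2}{v^4}\,dv\le\int_3^\infty\frac{v-3}{4v^4}\,dv=\frac1{216},$$

$$\int_0^\infty\frac{\sqrt v\,dv}{(1+v)^2}=\frac\pi2,\qquad \int_0^\infty\frac{\sqrt v\,dv}{(1+v)^4}=\frac\pi{16}.$$

They show that $\int W_+\,\omega^{-j}\,d\omega/2\pi\le I_j$ for $j=2,4$.

Two integrations by parts give

$$|\hat A_t|\le\frac{A(t)}{|\omega|}+\frac{4\pi A_0}{\tau\omega^2}.$$

Using $(a+a')^2\le\frac54a^2+5a'^2$, we find for $t>0$

$$N(t)<\Lambda\int_0^tA^2dt'+\frac54I_2A(t)^2+\frac{80\pi^2I_4A_0^2}{\tau^2}.$$

Put $y=A(t)/A_0$. Since $\int_0^\theta\sin^2\ge\int_0^\theta\sin^2\cos=\frac13\sin^3\theta$, we have $\int_t^\tau A^2dt'\ge A_0^2\tau y^3/3\pi$. Therefore

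$$\frac{N(t)}{A_0^2}<\frac{\Lambda\tau}2+\max_{y\ge0}\Big[\frac54I_2y^2-\frac{\Lambda\tau}{3\pi}y^3\Big]+\frac{80\pi^2I_4}{\tau^2}=\frac{\Lambda\tau}{2}(1+\delta).$$

The maximum used here is $125\pi^2I_2^3/(48\Lambda^2\tau^2)$. Our choice of $A_0$ now gives $N<1$.

*Step 3: the yield.* Let $g(E)=\sqrt{E_+}\,e^{-\beta E}$. By Eqs. (5) and (6),

$$\frac{\eta}{n\lambda^3}=\frac{2\varepsilon}{\Lambda(1+\delta)}\,\big\langle g(E_0+\omega)\big\rangle .$$

The average is over the normalized even distribution proportional to $|\hat A_\tau|^2$, which has $\langle\omega^2\rangle=\pi^2/\tau^2$. With $v=|\omega|/E_0$ and $\zeta=\beta E_0$, we claim that

$$\frac{g(E_0+\omega)+g(E_0-\omega)}{2g(E_0)}\ge1-\sigma v^2. \tag{15}$$

For $v\le1$, use $e^{\mp\zeta v}\ge1\mp\zeta v$ together with

$$\tfrac12\big(\sqrt{1+v}+\sqrt{1-v}\big)\ge1-\big(1-\tfrac1{\sqrt2}\big)v^2,\qquad \sqrt{1+v}-\sqrt{1-v}\le\sqrt2\,v .$$

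The first of these holds by concavity in $v^2$. For $v\ge1$, the left side of Eq. (15) is at least $(1-\zeta v)/\sqrt2$, which is at least $1-\sigma v^2$. Averaging Eq. (15) and using $2\varepsilon g(E_0)/\Lambda=R(E_0)$ gives Eq. (13). ∎

**The order $\tau^{-2}$ cannot be improved.** Set $R=0$ for $E<0$. Keeping the negative frequencies in Eq. (9) gives, for any protocol that fills the storage level,

$$\Phi-\frac{\eta}{n\lambda^3}\ge\frac1\pi\int\Big(\sqrt{E_+}+\frac1\ell\Big)\big[\Phi-R(E)\big]\,|F|^2dE .$$

The maximum of $R$ is unique and nondegenerate, so the weight is at least a constant times $\min\{(E-E_*)^2,E_*^2\}$. Since $|F|^2\le\tau\|f\|^2$, at least half of $\int|F|^2dE$ lies at $|E-E_*|\ge\pi/2\tau$. Finally, $\|f\|^2\ge\eta/(2n\lambda^3\max g)$. For large $\tau$, every protocol therefore misses the supremum by at least a constant times $\tau^{-2}$.

**With $M$ storage levels the supremum of the total yield is $Mn\lambda^3\Phi(x)$.** Result 1 bounds each level separately. To reach the bound, apply the pulses of Eq. (14) to one level after another.

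After a level has emitted, compare the true state with the continuation that has $q=0$, which preserves $P(E)$. Their difference $e$ is driven only by the tail of $S$. As in Eq. (2),

$$\frac{d}{dt}\|e\|^2\le-2\kappa|e_2(0)|^2+2|S||e_2(0)|\le\frac{|S|^2}{2\kappa}.$$

After the pulse, $S$ is the inverse transform of $[D(E)-D(E_0)]\tilde q$, and

$$|D(E)-D(E_0)|\le|E-E_0|\Big(\frac{\varepsilon}{k_0}+\frac{1-\varepsilon}{p_0}\Big).$$

With $\|q\|^2\le1/2\kappa$ this gives $\|e\|=O(1/\tau)$, so each level reaches its own supremum. As long as depletion stays small, the total yield can thus exceed the phase-space limit $n\lambda^3$.

### C. Molecule lifetime and yield for ²³Na³⁹K

The storage level may itself decay at a rate $\Gamma_s$. In that case multiply $A_0^2$ by $e^{-\Gamma_s\tau}$, and replace $1-N$ in Eq. (14) by

$$|b|^2=e^{-\Gamma_st}\Big[1-\int_0^te^{\Gamma_st'}\dot N\,dt'\Big]\ge e^{-\Gamma_st}\big[1-e^{\Gamma_st}N(t)\big]>0 .$$

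The first inequality follows by integration by parts from $N\ge0$. Equation (13) then holds with an extra factor $e^{-\Gamma_s\tau}$.

We now take $T=500$ nK, $E_b=h\times100$ kHz and $\Gamma^{-1}=299\ \mu$s from Ref. [1]. During that lifetime measurement the rf stayed on, 120 kHz below the molecular line, where it can dissociate dimers. The true loss rate may therefore be smaller, which would raise $\Phi$.

In units of $\beta^{-1/2}$ these values give $\alpha=3.098$ and $\kappa=0.00412$. The extra factor in Result 1 is 1.06. Table I evaluates Eqs. (7) and (13).

**Table I.** Efficiencies in units of $n\lambda^3$. The last two columns are the lower bound (13), rounded down, for $\Gamma_s=0$ and $p_0=\alpha/(1-\varepsilon)$. We use $\beta E_0=0.25$ for 0.5 ms and $\beta E_0=0.16$ for 1 ms.

| $\varepsilon$ | $\Omega/2\pi$ (kHz) | $x$ | optimum $\Phi$ | $\tau=0.5$ ms | $\tau=1$ ms |
|---|---|---|---|---|---|
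| 0.005 | 15 | 0.824 | 0.296 | – | – |
| 0.02 | 30 | 0.206 | 0.563 | 0.40 | 0.51 |
| 0.05 | 49 | 0.0824 | 0.718 | 0.60 | 0.67 |
| 0.2 | 127 | 0.0206 | 0.871 | 0.69 | 0.77 |
| 1 | – | 0.00412 | 0.953 | – | – |

A constant pulse without storage already performs well at $\varepsilon=0.05$ and $\beta E_0=0.15$. At $k\sqrt\beta=0.1,0.2,\dots,1.0$, Eq. (12) gives the following values of the integrand $2kPe^{-\beta E}$:

$$0.11,\ 0.46,\ 1.01,\ 1.26,\ 0.97,\ 0.62,\ 0.38,\ 0.24,\ 0.15,\ 0.09.$$

The trapezoidal rule, omitting the positive tail, gives $\eta\approx0.52\,n\lambda^3$.

Converting these numbers to percentages requires the density, which we can only estimate. The fitted loss coefficient $4.54\times10^{-9}$ cm³/s and time constant 184 μs of Ref. [1] imply about $1.2\times10^{12}$ atoms per cm³, three quarters of them Na. With $\lambda=0.65\ \mu$m this gives $n\lambda^3\approx0.25$ at the position of the molecules. We take 0.2 as a rough average over the K cloud.

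On this scale the measured 6% is about $0.3\,n\lambda^3$. The constant pulse above gives about 10%, and storage with $\varepsilon=0.05$ to $0.2$ gives 12–15%. No protocol with one storage level exceeds about 19%.

These percentages are estimates, for four reasons:

- Corrections of relative order $n\lambda^3$, motion in the trap and scattering in channel 1 are omitted. Loss is represented by the single parameter $\kappa$.
- Reference [1] does not quote its Rabi frequency, so we cannot say how close it came to the limit for its own $\varepsilon$.
- The rf transition shifts by about 0.5 MHz/G, so holding $E_0$ requires a field stable to a few mG.
- The storage coupling must be insensitive to the center-of-mass velocity. The copropagating Raman beams of Ref. [2] have an rms Doppler shift of about 4 kHz, which is too large for these pulses.

A microwave transition to a deeper level, followed by the usual fast optical transfer, would avoid the Doppler shift. We have not identified such a level. If it had the Na loss coefficient measured for the ground state, $1.25\times10^{-10}$ cm³/s [2], storage loss would cost about 5% of the yield in 0.5 ms.

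## V. Conclusion and Outlook

We have found the exact optimum, $n\lambda^3\Phi(x)$, for forming molecules through a lossy dimer in a dilute thermal gas. The bound covers all waveforms, and the pulses of Eq. (14) approach it at the best possible order in their duration. For ²³Na³⁹K the analysis points to stronger rf dressing as a first improvement and to simultaneous storage as a second. Together they should roughly double the present efficiency, but this prediction has not been tested.

Two questions remain open. The first is the exact optimum without a storage level when the line is broad, which at $\varepsilon=0.05$ lies between about $0.52\,n\lambda^3$ and $0.76\,n\lambda^3$. The second is the extension to phase-space densities of order one, where depletion and three-body dynamics enter.
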